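# Bazin's identity for the dual canonical basis, and Schur positivity of Hamel–Goulden immanants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Yoo used Bazin's identity to evaluate determinants of Macdonald's ninth-variation skew Schur functions. We show that their main theorem is the degree-one case of an identity valid for every element of the dual canonical basis of a Grassmannian. It follows that their matrices, all Hamel–Goulden matrices, and thickened versions of the latter each admit a full basis of Schur-positive immanants. Under a separation condition this basis consists of the Kazhdan–Lusztig immanants. In particular, we prove two conjectures of Nguyen and Pylyavskyy (2026) on ribbon decomposition matrices.

## 1. Introduction

### 1.1 Notation

Write $X[U,V]$ for the submatrix of $X$ with row set $U$ and column set $V$. Let $H=(H_{xy})_{x,y\in\mathbb Z}$ be upper unitriangular, with independent indeterminates above the diagonal. For a partition with at most $n$ parts put $C_n(\lambda)=\{\lambda_i-i:1\le i\le n\}$. Macdonald's ninth variation is
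$$\mathbf S_{\lambda/\mu}=\det H[C_n(\mu),C_n(\lambda)].$$
The specialization $H_{xy}\mapsto h_{y-x}$ sends it to $s_{\lambda/\mu}$. We call a polynomial in the $H_{xy}$ *Schur positive* if its specialization is a nonnegative combination of Schur functions.

An *immanant* of size $k$ is a linear combination of the monomials $x_{1,v(1)}\cdots x_{k,v(k)}$, $v\in S_k$. The *Kazhdan–Lusztig (KL) immanants* [RS] are
$$\operatorname{Imm}_w(X)=\sum_{v\ge w}(-1)^{\ell(v)-\ell(w)}P_{w_0v,w_0w}(1)\,x_{1,v(1)}\cdots x_{k,v(k)}.$$
For $w=e$ this is the determinant.

A *generalized submatrix* is given by weakly increasing lists of rows and columns. A *canonical polynomial* is a nonzero KL immanant of a generalized submatrix of a generic matrix. These polynomials, including the empty immanant $1$, form the dual canonical basis. A *canonical function* is a KL immanant, possibly zero, of a generalized submatrix of $H$.

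### 1.2 Known results

**Determinants.** Let $C_n(\lambda)\setminus C_n(\mu)=\{a_1<\dots<a_k\}$ and $C_n(\mu)\setminus C_n(\lambda)=\{b_1<\dots<b_k\}$. Let $\lambda(a,b)$ be the partition obtained by replacing $a$ with $b$ in $C_n(\lambda)$. The main theorem of Kim and Yoo [KY, Theorem 3.4], which gives their Theorem 1.2, is
$$\mathbf S_{\lambda/\nu}^{\,k-1}\mathbf S_{\mu/\nu}=(-1)^{\#\{(i,j):\,b_j>a_i\}+\binom k2}\det\Big((-1)^{\chi(b_j>a_i)}\mathbf S_{\lambda(a_i,b_j)/\nu}\Big), \tag{1}$$
together with its analogue for the shapes $\nu/\lambda(a_i,b_j)$. Here $\chi$ is the indicator function.

Okada [Ok] has a determinant identity in which rows and columns are exchanged simultaneously. The Hamel–Goulden formula [HG, CYY] was extended to thickened strips in [Ji, KY] and to the ninth variation in [BC, FK, KY].

**Immanants.** Every canonical function is Schur positive, by Haiman [Ha, Theorem 1.5] and Rhoades–Skandera [RS, Proposition 3]. This settles Jacobi–Trudi matrices.

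Beyond these, the best Schur-positivity result I know is due to Nguyen and Pylyavskyy [NP]. They proved that the Temperley–Lieb immanants, namely the $\operatorname{Imm}_w$ with $w$ avoiding 321, are Schur positive on a class of Hamel–Goulden matrices called ribbon decomposition matrices. They conjectured the same for all KL immanants [NP, Conjecture 1.2], and for products of any number of complementary minors [NP, §2.2]. They also showed that KL immanants of general Hamel–Goulden matrices need not be Schur positive.

### 1.3 New results

Let $p_L$ denote the maximal minor on the column set $L$. The canonical polynomials that have degree $d$ in the maximal minors of a $k$-row matrix are indexed by semistandard tableaux $T$ of rectangular shape with $k$ rows and $d$ columns. We denote them by $f_T$ (see §4). If $T$ is a single column $L$, then $f_T=p_L$. We write $T\cup K$ for the tableau obtained by adding the set $K$ to every column.

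Fix finite sets $U,V\subset\mathbb Z$ and let $\Omega=\{x':x\in U\}\sqcup V$. Order $\Omega$ by listing the primed elements in decreasing order of $x$, followed by $V$ in increasing order. For a $U\times V$ matrix $X$ and a set $I\subseteq\Omega$ with $|I|=|U|$, define the square matrix
$$X_I=X[\{x\in U:x'\notin I\},\ I\cap V].$$
Let $J$ be the square antidiagonal matrix with entry $(-1)^{i-1}$ in row $i$, so that $\det J=1$. If the columns of $(J\,|\,X)$ are labelled by $\Omega$, Laplace expansion gives
$$p_I(J\,|\,X)=\det X_I. \tag{2}$$

Put $\mathbf S_I=\det H[U,V]_I$. Every $\mathbf S_{\lambda/\mu}$ has this form. More generally, for a rectangular tableau $T$ with $|U|$ rows and entries in $\Omega$, put $\mathbf S_T=f_T(J\,|\,H[U,V])$.

**Theorem A.** *Let $A=\{a_1<\dots<a_k\}\subseteq I$, $B\subseteq\Omega\setminus I$ and $K=I\setminus A$. Let $Z$ be the $k$-row matrix with columns indexed by $A\cup B$ and entries*
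$$Z_{i,a_j}=\delta_{ij}\mathbf S_I,\qquad Z_{i,b}=(-1)^{n(i,b)}\,\mathbf S_{I-a_i+b}\quad(b\in B),$$
*where $n(i,b)$ counts the elements of $A$ strictly between $a_i$ and $b$. For every semistandard $k\times d$ tableau $T$ with entries in $A\cup B$,*
$$f_T(Z)=\mathbf S_I^{\,d(k-1)}\;\mathbf S_{T\cup K}.$$
*Moreover $\mathbf S_{T\cup K}$ is a canonical function, and hence is Schur positive.*

Identity (1) is the case $d=1$, with
$$U=C_n(\nu),\quad V=C_n(\lambda)\cup C_n(\mu),\quad I=C_n(\lambda),\quad A=\{a_i\},\quad T=B=\{b_j\}.$$
The signs agree because $n(i,b)\equiv i-1+\#\{a\in A:a<b\}+\chi(b>a_i)\pmod 2$. Taking $A$ and $B$ primed gives the analogue of (1) for $\nu/\lambda$.

Now let $a_1,\dots,a_k\in I$ and $b_1,\dots,b_k\in\Omega\setminus I$ be distinct and listed in any order. Their *pattern* $\pi$ is the cyclic order in which these $2k$ symbols occur in $\Omega$. Call $\pi$ *separated* if it is $a_k,\dots,a_1,b_1,\dots,b_k$ or its reverse. Let $d(w)$ be the length of a longest decreasing subsequence of $w$.

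**Theorem B.** *For each pattern $\pi$ there is a basis $\Phi_\pi$ of the $k!$-dimensional space of immanants with the following properties. Let $E=(\mathbf S_{I-a_i+b_j})_{i,j=1}^k$, where the $a_i,b_j$ have pattern $\pi$.*

1. *For every $\varphi\in\Phi_\pi$, the value $\varphi(E)$ is a canonical function.*
2. *If $\pi$ is separated, then $\Phi_\pi=\{\operatorname{Imm}_w:w\in S_k\}$, and*
$$\operatorname{Imm}_w(E)=\mathbf S_I^{\,k-d(w)}\,F_w$$
*for a canonical function $F_w$.*

So the exponent $k-1$ in (1) is $k-d(e)$. For example, $\lambda=(1,1,1)$, $\mu=(4,4,4)$, $\nu=\emptyset$ give, after specialization,
$$E=\begin{pmatrix}s_{211}&s_{311}&s_{411}\\ s_{221}&s_{321}&s_{421}\\ s_{222}&s_{322}&s_{422}\end{pmatrix},\qquad \begin{aligned}\det E&=s_{111}^2s_{444},\\ \operatorname{Imm}_{132}(E)&=s_{111}\,(s_{422}s_{331}-s_{111}s_{444}).\end{aligned}$$

Next let $\Gamma$ be any connected skew shape. Call $c$ a *neck* of $\Gamma$ if $\Gamma$ has exactly one cell of content $c$ and exactly one of content $c+1$. These two cells are adjacent, and the neck is *horizontal* or *vertical* accordingly. Put
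$$(c^-,c^+)=(c',c)\ \text{ for a horizontal neck},\qquad (c^-,c^+)=(c,c')\ \text{ for a vertical neck}.$$
For necks $a<b$, let $\Gamma(a,b]$ consist of the cells with content in $(a,b]$. Set $\mathbf S_{\Gamma(a,b]}=1$ if $a=b$, and $\mathbf S_{\Gamma(a,b]}=0$ if $a>b$.

**Theorem C.** *Let $a_1,\dots,a_k$ be distinct necks of $\Gamma$, and let $b_1,\dots,b_k$ be distinct necks of $\Gamma$. Let $\pi$ be the pattern of $a_1^-,\dots,a_k^-,b_1^+,\dots,b_k^+$, and put $M=(\mathbf S_{\Gamma(a_i,b_j]})_{i,j=1}^k$. Then $\varphi(M)$ is a canonical function for every $\varphi\in\Phi_\pi$. In particular, if $\pi$ is separated, all KL immanants of $M$ are Schur positive.*

Taking $\Gamma$ to be a cutting strip, extended by one cell at each end, covers every Hamel–Goulden matrix. Thus $\Phi_\pi$ replaces the KL immanants where their positivity fails. General $\Gamma$ covers the thickened matrices of [KY, Theorem 5.4] when the cuts are at necks.

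Some condition on the cuts is needed. Cutting $(3,2)$ along the content intervals $[p,q]$ with $p\in\{-1,1\}$ and $q\in\{1,2\}$ gives four skew shapes, but the determinant is $s_{22}s_2-s_1s_{32}=s_{222}-s_{33}$. This also shows that [KY, Theorem 1.4] needs an additional hypothesis.

Finally, let $R$ be an infinite ribbon. Its diagonal translates tile the plane. Following [NP], a skew shape $\lambda/\mu$ is *compatible* with $R$ if it meets each translate in a connected or empty set. Number the nonempty intersections $\theta_1,\dots,\theta_k$ from northwest to southeast, and let $\theta_i$ have contents $(a_i,b_i]$. The *ribbon decomposition matrix* is $M=(\mathbf S_{R(a_i,b_j]})$. The matrix in [NP] is the specialization of its transpose. Transposing does not affect the following statement.

**Theorem D.** *Both conjectures of Nguyen and Pylyavskyy hold. On every ribbon decomposition matrix, all KL immanants and all products of complementary minors are Schur positive. So are all irreducible character immanants.*

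This includes the Giambelli and Lascoux–Pragacz matrices of a partition.

To my knowledge, Theorem A for $d\ge2$ and Theorems B, C and D are new. The idea is to move each immanant, through a Grassmannian, to a KL immanant of a different, usually larger, Jacobi–Trudi matrix. Positivity then comes from Haiman's theorem, so the proof gives no combinatorial rule for the coefficients.

## 2. Quoted facts

Let $\alpha,\beta$ denote nonnegative integer matrices, and let $r_{ij}(\alpha)$ be the sum of the entries of $\alpha$ in the first $i$ rows and first $j$ columns. Write $\beta\ge\alpha$ if $\alpha$ and $\beta$ have the same row and column sums and $r_{ij}(\beta)\le r_{ij}(\alpha)$ for all $i,j$.

**(F1) Basis** [Du; Sk; Br, §§5–6]. The canonical polynomials form a basis $\{G_\alpha\}$ of $\mathbb Q[x_{ij}]$, with
$$G_\alpha\in x^\alpha+\sum_{\beta>\alpha}\mathbb Z\,x^\beta.$$
By the usual symmetries of KL polynomials, the basis is stable under transposing the matrix and under rotating it by $180^\circ$. By definition, being canonical is unaffected by adding or deleting unused rows and columns.

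**(F2) Strings** [Br, §§5–6; Ka, Lemma 5.1.1]. Let $\partial$ be a Chevalley derivation $\sum_i x_{i,j}\,\partial/\partial x_{i,j\pm1}$, or its analogue for rows. Then $\ker\partial$ is spanned by canonical polynomials. If $G$ is canonical and $\partial^sG\ne0=\partial^{s+1}G$, then $\partial^sG/s!$ is canonical.

**(F3) Positivity** [RS; Ha]. Canonical polynomials are nonnegative on totally nonnegative matrices. Canonical functions are Schur positive.

**(F4) Quantization** [Zh; ZZ, Theorem 2.3 and Proposition 2.5]. The quantum matrix algebra has the following relations, for $i<s$ and $j<t$:
$$x_{ij}x_{it}=q^2x_{it}x_{ij},\qquad x_{ij}x_{sj}=q^2x_{sj}x_{ij},\qquad x_{it}x_{sj}=x_{sj}x_{it},$$
$$x_{ij}x_{st}-x_{st}x_{ij}=(q^2-q^{-2})x_{it}x_{sj}.$$
The bar map is the anti-automorphism fixing each $x_{ij}$ and inverting $q$.

Put $x(\alpha)=q^{-e(\alpha)}x^\alpha$, where the factors are in lexicographic order and $e(\alpha)$ counts the pairs of factors that are distinct variables in a common row or column. The $x(\alpha)$ form a basis. Let $\mathcal L$ be their $\mathbb Z[q]$-span. There is a unique bar-invariant element
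$$G^q_\alpha\in x(\alpha)+\sum_{\beta>\alpha}q\mathbb Z[q]\,x(\beta),$$
and it specializes to $G_\alpha$ at $q=1$ [Du; Br]. For $m\times m$ matrices, the quantum determinant $\Delta^q$ is central and bar-invariant, and $\Delta^qG^q_\alpha=G^q_{\alpha+\mathbf 1_m}$, where $\mathbf 1_m$ is the identity matrix.

We also use the standard relation $\Delta^qx_{ij}=q^2x_{ij}\Delta^q$ for $i\le m<j$, where $\Delta^q$ is the leading $m\times m$ quantum minor of a larger matrix [PW].

## 3. Dividing by block determinants

A *staircase* is a set $\mathcal Z$ of matrix positions closed under moving down or left. Let $\rho$ set the variables in $\mathcal Z$ to zero.

If the support of $\alpha$ meets $\mathcal Z$, so does that of every $\beta\ge\alpha$, because southwest corner sums weakly increase. By (F1), $\rho(G_\alpha)=0$ for these $\alpha$, and the other $\rho(G_\alpha)$ form a basis of the polynomial ring in the remaining variables. We call the elements of this basis *$\mathcal Z$-canonical*.

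The next lemma is a variant of the multiplicativity of quantum flag minors [Ca, Ki].

**Lemma 1.** *Let $\Delta_m$ be the leading principal $m\times m$ minor. Suppose $\mathcal Z$ contains every $(i,j)$ with $i>m\ge j$, and no $(i,i)$ with $i\le m$. Then a polynomial $F$ in the remaining variables is $\mathcal Z$-canonical if and only if $\rho(\Delta_m)F$ is.*

*Proof.* Let $\mathcal I$ be the two-sided ideal of the quantum algebra generated by the $x_{ij}$ with $i>m\ge j$. It is bar-stable. Straightening a word containing such a variable produces only words containing such a variable. So $\mathcal I$ is spanned by the $x(\alpha)$ containing one, and by triangularity also by the corresponding $G^q_\alpha$.

Work modulo $\mathcal I$. The surviving $G^q_\alpha$ form a bar-invariant $\mathbb Z[q]$-basis of the image of $\mathcal L$. Hence a bar-invariant element of $q\mathcal L$ is zero.

Write a surviving $\alpha$ as $\alpha_1+\alpha_2$, with $\alpha_1$ supported in the leading $m\times m$ block and $\alpha_2$ in the columns $j>m$. Then
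$$x(\alpha)=q^{-\sum_{i\le m}\operatorname{row}_i(\alpha_1)\operatorname{row}_i(\alpha_2)}\,x(\alpha_1)x(\alpha_2),$$
where $\operatorname{row}_i$ is the $i$th row sum. By (F4), $\Delta^qx(\alpha_1)\in x(\alpha_1+\mathbf 1_m)+q\mathcal L$. All its terms lie in the leading block and have the row sums of $\alpha_1+\mathbf 1_m$. With $s=\sum_{i\le m<j}\alpha_{ij}$, this gives
$$q^{-s}\Delta^qx(\alpha)\in x(\alpha+\mathbf 1_m)+q\mathcal L.$$

The number $s$ is the sum of the first $m$ row sums of $\alpha$ minus the sum of its first $m$ column sums. It is therefore the same for all surviving terms of $G^q_\alpha$, and so
$$q^{-s}\Delta^qG^q_\alpha\in G^q_{\alpha+\mathbf 1_m}+q\mathcal L.$$
Modulo $\mathcal I$, the element $\Delta^q$ commutes with $x_{ij}$ when $i,j\le m$ and when $i,j>m$. Thus $\Delta^qG^q_\alpha=q^{2s}G^q_\alpha\Delta^q$, and $q^{-s}\Delta^qG^q_\alpha$ is bar-invariant. It therefore equals $G^q_{\alpha+\mathbf 1_m}$.

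At $q=1$ we obtain $\rho(\Delta_m)\rho(G_\alpha)=\rho(G_{\alpha+\mathbf 1_m})$. So multiplication by $\rho(\Delta_m)$ maps the $\mathcal Z$-canonical basis injectively into itself. Expanding $F$ in this basis proves both implications. ∎

## 4. The canonical basis of the Grassmannian

Let $\mathcal R(k,n)=\bigoplus_d\mathcal R(k,n)_d$ be the $\mathbb Q$-algebra generated by the maximal minors of a generic $k\times n$ matrix, graded by $\deg p_L=1$. We write $\mathcal R(k,C)$ when the columns are indexed by a totally ordered set $C$. This is the ring of $SL_k$-invariants, that is, the common kernel of the row derivations. By (F2), each $\mathcal R(k,n)_d$ is spanned by canonical polynomials.

Let $T$ be a semistandard $k\times d$ tableau with columns $L_1,\dots,L_d$. Put $p_T=p_{L_1}\cdots p_{L_d}$, and let $\alpha(T)_{ij}$ be the number of entries $j$ in row $i$ of $T$. The standard monomials $p_T$ form a basis of $\mathcal R(k,n)_d$, and $p_T$ equals $x^{\alpha(T)}$ plus monomials $x^\beta$ with $\beta>\alpha(T)$.

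Hence $f_T:=G_{\alpha(T)}$ occurs in the canonical expansion of $p_T$, and so lies in $\mathcal R(k,n)_d$. By a dimension count, the $f_T$ are all the canonical polynomials in $\mathcal R(k,n)_d$. By triangularity,
$$f_T\in p_T+\sum_{\alpha(T')>\alpha(T)}\mathbb Z\,p_{T'}. \tag{3}$$

The next compatibility is, I believe, known to experts. We prove it in the normalization we need. The argument is modelled on Saito's crystal reflections [Sa].

**Proposition 2.** *An element $f\in\mathcal R(k,n)_d$ is canonical if and only if $g(X)=f(J\,|\,X)$ is a canonical polynomial in the $k\times(n-k)$ matrix $X$.*

*Proof.* Write the generic matrix as $(Y\,|\,X)$ with $Y$ square. Then
$$f(Y\,|\,X)=\det(Y)^d\,g(JY^{-1}X). \tag{4}$$
Let $\mathcal Z$ be the set of positions below the diagonal of $Y$. Let $N^+$ and $N^-$ be the upper and lower unitriangular subgroups of $GL_k$. We use two observations.

(a) If two polynomials in the remaining variables differ by a factor that is a Laurent monomial in $y_{11},\dots,y_{kk}$, then one is $\mathcal Z$-canonical if and only if the other is. This follows from Lemma 1 for $m=1,\dots,k$.

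(b) Suppose $F$ is invariant under left multiplication by $N^-$, and $\rho(F)$ is a nonzero scalar multiple of a $\mathcal Z$-canonical polynomial. Then $F$ is a scalar multiple of a canonical polynomial. Indeed, the $N^-$-invariants are spanned by canonical polynomials by (F2), and $\rho$ is injective on them by Gaussian elimination. So $\rho$ maps the canonical expansion of $F$ term by term to the $\mathcal Z$-canonical expansion of $\rho(F)$.

Assume first that $g$ is canonical.

*Step 1.* Factor a generic $Y$ as $u$ times an upper triangular matrix, with $u\in N^-$. For large $e$,
$$F_1(Y\,|\,X)=(\Delta_1\cdots\Delta_k)^e\,g(u^{-1}X)$$
is a polynomial. It is invariant under left multiplication of $(Y\,|\,X)$ by $N^-$, and under right multiplication of $Y$ by $N^+$. Also $\rho(F_1)$ is $g$ times a monomial in the $y_{ii}$. By (a) and (b), $F_1$ is a scalar multiple of a canonical polynomial.

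*Step 2.* Let $GL_k\times GL_k$ act by left multiplication on $(Y\,|\,X)$ and right multiplication on $Y$. The polynomial $F_1$ is a weight vector fixed by a maximal unipotent subgroup. So it is an extremal weight vector of an irreducible module. Since $J$ normalizes the diagonal torus,
$$F_2(Y\,|\,X)=F_1(JYJ^{-1}\,|\,JX)$$
is another extremal weight vector of that module. Up to a scalar, it is obtained from $F_1$ by successively applying maximal nonvanishing powers of Chevalley derivations. By (F2), $F_2$ is a scalar multiple of a canonical polynomial.

*Step 3.* Since $JN^+J^{-1}=N^-$, the polynomial $F_2$ is invariant under left multiplication by $N^+$. Let $Y=u^+t$ with $u^+\in N^+$ and $t$ diagonal. Then
$$F_2(Y\,|\,X)=F_2(t\,|\,tY^{-1}X)=(\text{a monomial in }t)\cdot g(JtY^{-1}X).$$
As $g$ is homogeneous in each row, this equals a monomial in $t$ times $g(JY^{-1}X)$. By (4), $\rho(F_2)$ and $\rho(f)$ are nonzero and differ by a Laurent monomial in the $y_{ii}$. By (a) and (b), $f=cG$ with $G$ canonical and $c\in\mathbb Q^\times$.

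*Step 4.* By (4) and Gauss's lemma, $f$ has integer coefficients. Since $G$ has a coefficient equal to $1$, we get $c\in\mathbb Z$. Since $g=c\,G(J\,|\,X)$ has a coefficient equal to $1$, we get $c=\pm1$.

Totally positive matrices form a nonempty open set, so we can choose one, $(Y\,|\,X)$, at which $G\neq0$. The matrix $(J\,|\,JY^{-1}X)$ has positive maximal minors, so $JY^{-1}X$ is totally positive by (2). By (F3) and (4), $f\ge0$ and $G>0$ at this point. Thus $c=1$ and $f$ is canonical.

Conversely, let $f$ be canonical and write $g=\sum c_\alpha G_\alpha$. For large $e$,
$$\det(Y)^ef=\sum c_\alpha\det(Y)^{d+e}\,G_\alpha(JY^{-1}X).$$
The polynomials multiplying the $c_\alpha$ are distinct, and they are canonical by the first part. The left side is canonical by Lemma 1 with $m=k$ and $\mathcal Z=\emptyset$. So one $c_\alpha$ equals $1$ and the others vanish. ∎

The cyclic symmetry below is due to Rhoades [Rh] and Lam [La]. It follows quickly from Proposition 2.

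**Corollary 3.** *If two total orders on $C$ differ by rotations and reversal, then $p_L\mapsto p_L$ is an isomorphism between the two rings $\mathcal R(k,C)$ that preserves canonical polynomials.*

*Proof.* Rotating the matrix by $180^\circ$ gives the automorphism $\tau:p_L\mapsto p_{n+1-L}$ of $\mathcal R(k,n)$. It preserves canonical polynomials by (F1). Shifting the columns cyclically, with the sign $(-1)^{k-1}$ on the column that wraps around, gives the automorphism $\xi:p_L\mapsto p_{L+1\bmod n}$.

The automorphism $\xi^k\tau$ reverses the index sets $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$ separately. By (2), its effect on $f(J\,|\,X)$ is to rotate $X$ by $180^\circ$. By Proposition 2 and (F1), it preserves canonical polynomials. Hence so does $\xi^k$, for every $n$.

Now embed $\mathcal R(k,n)$ in $\mathcal R(k,n+k-1)$. There $\xi^k$ sends the index $n$ to $1$, and each $j<n$ to $j+k$. After unused columns are deleted, this is the map $\xi$ of $\mathcal R(k,n)$. ∎

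We can now extend Muir's classical law of extensible minors to the canonical basis.

**Proposition 4.** *Let $C$ and $K$ be disjoint subsets of a finite totally ordered set $\Omega$. Then $p_L\mapsto p_{L\cup K}$ defines a ring homomorphism*
$$\operatorname{ext}_K:\mathcal R(k,C)\to\mathcal R(k+|K|,\Omega),$$
*and $\operatorname{ext}_K(f_T)=f_{T\cup K}$.*

*Proof.* We first show that $\operatorname{ext}_K$ exists and preserves canonical polynomials. By induction we may assume $K=\{z\}$ and $\Omega=C\cup\{z\}$. By Corollary 3 we may assume that $z$ is the least element.

Let $X$ be a generic $(k+1)\times(|C|-k)$ matrix, and let $X^\circ$ consist of its first $k$ rows. By (2),
$$p_{L\cup\{z\}}(J\,|\,X)=p_L(J\,|\,X^\circ).$$
Evaluation at $(J\,|\,X)$ is injective in each degree, by (4). So $\operatorname{ext}_K$ is well defined, and $(\operatorname{ext}_Kf)(J\,|\,X)=f(J\,|\,X^\circ)$. Two applications of Proposition 2 show that it preserves canonical polynomials.

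Now return to the original order and general $K$. The columns $L_1,\dots,L_d$ form a semistandard tableau exactly when $\#\{l\in L_t:l\le j\}$ weakly decreases in $t$ for every $j$. So $T\cup K$ is semistandard. Moreover
$$r_{ij}(\alpha(T))=\sum_t\min\big(i,\#\{l\in L_t:l\le j\}\big).$$
With $\kappa=\#\{z\in K:z\le j\}$, it follows that
$$r_{ij}(\alpha(T\cup K))=\begin{cases}di,& i\le\kappa,\\ d\kappa+r_{i-\kappa,j}(\alpha(T)),& i>\kappa.\end{cases}$$
Thus $\alpha(T')>\alpha(T)$ implies $\alpha(T'\cup K)>\alpha(T\cup K)$. By (3), the canonical polynomial $\operatorname{ext}_K(f_T)$ equals $x^{\alpha(T\cup K)}$ plus higher monomials. So it is $f_{T\cup K}$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Let $W$ be a generic $k\times(A\cup B)$ matrix, and let $W_A$ be its square submatrix on the columns $A$. Put $\widetilde W=\operatorname{adj}(W_A)\,W$. By Cramer's rule,
$$\widetilde W_{i,a_j}=\delta_{ij}\,p_A,\qquad \widetilde W_{i,b}=(-1)^{n(i,b)}p_{A-a_i+b}.$$
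Since $\det\operatorname{adj}(W_A)=p_A^{k-1}$, we have
$$f_T(\widetilde W)=p_A^{\,d(k-1)}f_T\quad\text{in }\mathcal R(k,A\cup B).$$
Apply $\operatorname{ext}_K$ and evaluate at $(J\,|\,H[U,V])$. By (2) and Proposition 4, this sends $\widetilde W$ to $Z$, $p_A$ to $\mathbf S_I$, and $f_T$ to $\mathbf S_{T\cup K}$. The last of these is a canonical function by Proposition 2. ∎

**Proof of Theorem B.** Put $A=\{a_i\}$, $B=\{b_j\}$, $C=A\cup B$ and $K=I\setminus A$. Let $P=(p_{A-a_i+b_j})_{i,j}$, a matrix over $\mathcal R(k,C)$. Let $\mathcal W\subseteq\mathcal R(k,C)_k$ consist of the elements of degree $k-1$ in each column from $A$ and degree $1$ in each column from $B$. It is spanned by canonical polynomials.

We claim that $\varphi\mapsto\varphi(P)$ is an isomorphism from the space of immanants onto $\mathcal W$. Restrict to matrices whose $A$-columns form the identity matrix. This restriction is injective on $\mathcal W$. It turns the entries of $P$ into the $k^2$ remaining variables, up to signs and permutations of rows and columns. So the map is injective.

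The restriction of any $f\in\mathcal W$ has degree $1$ in each $B$-column. It also has degree $1$ in each row, because scaling a row by $t$ and the corresponding $A$-column by $t^{-1}$ multiplies $f$ by $t^k\,t^{-(k-1)}$. So the restriction is an immanant, and the map is surjective.

Define
$$\Phi_\pi=\{\varphi:\ \varphi(P)\text{ is canonical}\}.$$
This is a basis, and by Corollary 3 it depends only on $\pi$. Let $X$ be a generic $U\times V$ matrix and $\varphi\in\Phi_\pi$. By (2) and Propositions 4 and 2,
$$\varphi\big((\det X_{I-a_i+b_j})_{i,j}\big)=\big(\operatorname{ext}_K\varphi(P)\big)(J\,|\,X)\quad\text{is a canonical polynomial.} \tag{5}$$
Setting $X=H[U,V]$ proves part 1.

For part 2, Corollary 3 lets us compute in the order $a_k<\dots<a_1<b_1<\dots<b_k$. Let $X$ now be a generic $k\times k$ matrix. By (2), evaluating $P$ at $(J\,|\,X)$ gives $X$. By Proposition 2, $\varphi\in\Phi_\pi$ if and only if $\varphi(X)$ is canonical, that is, if and only if $\varphi$ is a KL immanant.

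Partition $w$ into $d=d(w)$ increasing subsequences. The product of the $d$ corresponding minors of $X$ equals $\prod_i x_{i,w(i)}$ plus higher monomials. So $\operatorname{Imm}_w$ occurs in its canonical expansion (compare [RS2]).

This product is $p(J\,|\,X)$ for some $p\in\mathcal R(k,C)_d$. By Proposition 2, its canonical expansion is the restriction of the canonical expansion of $p$. Hence $\operatorname{Imm}_w(X)=f(J\,|\,X)$ for some canonical $f\in\mathcal R(k,C)_d$. It follows that
$$\operatorname{Imm}_w(P)=p_A^{\,k-d}f,$$
since both sides have degree $k$ and agree at $(J\,|\,X)$.

Return to the original order, apply $\operatorname{ext}_K$, and evaluate at $(J\,|\,H[U,V])$. This gives the stated formula with $F_w=(\operatorname{ext}_Kf)(J\,|\,H[U,V])$, which is a canonical function by Propositions 4 and 2. ∎

## 6. Proof of Theorem C

Let the rows of $\Gamma$, from bottom to top, have content intervals $(\sigma_1,\tau_1],\dots,(\sigma_r,\tau_r]$. Both sequences of endpoints increase strictly, and $\mathbf S_\Gamma=\det H[U_0,V_0]$, where $U_0=\{\sigma_l\}$ and $V_0=\{\tau_l\}$. A vertical neck belongs to both $U_0$ and $V_0$. A horizontal neck belongs to neither.

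Let $a<b$ be necks. Suppose the unique cells of contents $a+1$ and $b$ lie in rows $i$ and $j$. Uniqueness gives $\tau_{i-1}\le a<\sigma_{i+1}$ and $\tau_{j-1}<b\le\sigma_{j+1}$ whenever those rows exist. So $\Gamma(a,b]$ is the skew shape formed by rows $i,\dots,j$, with $\sigma_i$ replaced by $a$ and $\tau_j$ by $b$. Hence $|U_0\cap(a,b)|=|V_0\cap(a,b)|=j-i$, and
$$\mathbf S_{\Gamma(a,b]}=\det H\big[\{a\}\cup(U_0\cap(a,b)),\ (V_0\cap(a,b))\cup\{b\}\big]. \tag{6}$$

Let $U$ consist of all the necks, together with the elements of $U_0$ lying between the least and the greatest neck. Define $V$ in the same way from $V_0$. A generic $U\times V$ matrix $X$ then has square diagonal blocks: one $1\times1$ block for each neck, and one possibly empty block for each open interval between consecutive necks. Let $\mathcal Z$ be the staircase below these blocks. The matrix $H[U,V]$ vanishes on $\mathcal Z$.

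Let $I$ consist of the elements of $V$ that are not necks, together with $c^-$ for each neck $c$. Then $X_I$ is obtained from $X$ by deleting the rows and columns at horizontal necks. For a neck $c$, let $D_{<c}$ be the product of the determinants of the diagonal blocks of $X_I$ with indices less than $c$. Define $D_{>c}$ likewise.

We claim that for all necks $a,b$,
$$\rho(\det X_{I-a^-+b^+})=D_{<a}\;m(a,b)\;D_{>b}, \tag{7}$$
where $m(a,b)$ is a polynomial in the remaining variables whose value at $H[U,V]$ is $\mathbf S_{\Gamma(a,b]}$.

If $a\ne b$, the matrix $X_{I-a^-+b^+}$ has row $a$ but not column $a$, and column $b$ but not row $b$. Its other rows and columns are those of $X_I$. There are three cases.

* If $a<b$, then after applying $\rho$ the matrix is block triangular, with a middle block on the rows in $[a,b)$ and the columns in $(a,b]$. Take $m(a,b)$ to be the determinant of that block, and use (6).
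* If $a>b$, then after applying $\rho$ the columns with index at most $b$ are supported on a smaller number of rows. The determinant vanishes, and we take $m(a,b)=0$.
* If $a=b$, we have deleted row and column $a$ from $X_I$ (vertical neck) or restored them (horizontal neck). Take $m(a,a)=1$ or $m(a,a)=x_{aa}$, respectively.

This proves (7).

Let $\varphi\in\Phi_\pi$. By (5) and (7), there is a canonical polynomial $G$ with
$$\rho(G)=\Big(\prod_{i=1}^k D_{<a_i}D_{>b_i}\Big)\,\varphi\big((m(a_i,b_j))_{i,j}\big).$$
The determinant of each diagonal block is a quotient $\rho(\Delta_s)/\rho(\Delta_t)$, where $s$ and $t$ are block boundaries and $\Delta_0=1$. Clear denominators and apply Lemma 1 repeatedly. This shows that $\varphi\big((m(a_i,b_j))_{i,j}\big)$ is zero or $\mathcal Z$-canonical. Evaluating at $H[U,V]$ shows that $\varphi(M)$ is a canonical function.

The last assertion of the theorem follows from Theorem B(2) and (F3). ∎

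## 7. Proof of Theorem D

We apply Theorem C with $\Gamma$ a sufficiently long finite section of $R$, so that all $a_i$ and $b_i$ are necks.

**Lemma 5.** *If $\lambda/\mu$ is connected and compatible with $R$, then the labels*
$$a_1^-,\dots,a_k^-,\ b_k^+,\dots,b_1^+$$
*are distinct and occur in this cyclic order. In particular, their pattern is separated.*

*Proof.* Say that the cells of $R+(i,i)$ have *level* $i$. Pass from a cell of content $c$ to an adjacent cell of content $c+1$. The level changes by $0$ or $-1$ if $c$ is a horizontal neck of $R$, and by $0$ or $+1$ if $c$ is a vertical neck. By connectedness, the levels occurring in $\lambda/\mu$ form an interval. We may therefore assume that $\theta_i$ has level $i$.

The cells of $\lambda/\mu$ of content $c$ have levels forming an interval $[u_c,v_c]$. The northwesternmost cells on consecutive diagonals are adjacent, and so are the southeasternmost cells. So $u$ and $v$ each change by at most one from $c$ to $c+1$, and each change marks an end of a strip:

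| Change | Neck $c$ | Event | Label |
|---|---|---|---|
| $u$ drops to $i$ | horizontal | $\theta_i$ starts | $a_i^-=c'$ |
| $u$ rises from $i$ | vertical | $\theta_i$ ends | $b_i^+=c'$ |
| $v$ rises to $i$ | vertical | $\theta_i$ starts | $a_i^-=c$ |
| $v$ drops from $i$ | horizontal | $\theta_i$ ends | $b_i^+=c$ |

The first diagonal has a single cell, say of level $s$. The last diagonal also has a single cell, say of level $t$. By compatibility, a level cannot disappear and later reappear. So $u$ falls from $s$ to $1$ and then rises to $t$, while $v$ rises from $s$ to $k$ and then falls to $t$.

In the order of $\Omega$, the primed labels from the table are therefore
$$b_{t-1}^+,\dots,b_1^+,\ a_1^-,\dots,a_{s-1}^-,$$
and they are followed by the unprimed labels
$$a_{s+1}^-,\dots,a_k^-,\ b_k^+,\dots,b_{t+1}^+.$$
Two labels remain. The number $a_s$ is smaller than every other endpoint, so $a_s^-$ lies between the two lists, whether or not it is primed. The number $b_t$ is larger than every other endpoint, so $b_t^+$ comes first or last. This gives the stated cyclic order. ∎

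**Connected shapes.** By Lemma 5 and Theorem C, every KL immanant of $M$ is a canonical function. Separation is inherited by square submatrices, so every minor of $M$ is a canonical function as well.

**Arbitrary shapes.** Each $\theta_i$ lies in one connected component of $\lambda/\mu$. The levels of a component form an interval, and compatibility makes these intervals disjoint. So the components split $\{1,\dots,k\}$ into consecutive blocks. The corresponding diagonal blocks $M_1,\dots,M_m$ of $M$ are the ribbon decomposition matrices of the components. Let $W\subseteq S_k$ be the Young subgroup preserving the blocks.

The content ranges of distinct components are separated by at least one empty diagonal. If the component of $\theta_i$ lies northeast of that of $\theta_j$, then $a_i>b_j$ and $M_{ij}=0$. Hence $\prod_iM_{i,v(i)}=0$ unless $v\in W$. So every immanant takes the same value on $M$ as on $M_1\oplus\dots\oplus M_m$.

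*KL immanants.* The subgroup $W$ is a lower ideal in Bruhat order, so $\operatorname{Imm}_w(M)=0$ for $w\notin W$. The coefficients of the KL immanants form the inverse of the matrix $(P_{v,w}(1))$ [KL, Theorem 3.1], and KL polynomials are multiplicative on $W$. Therefore, for $w=w_1\times\dots\times w_m\in W$,
$$\operatorname{Imm}_w(M)=\prod_{l=1}^m\operatorname{Imm}_{w_l}(M_l).$$
This is Schur positive by the connected case and the Littlewood–Richardson rule.

*Complementary minors.* A product of minors whose row sets partition $\{1,\dots,k\}$, and whose column sets do too, is an immanant. So it may be evaluated on $M_1\oplus\dots\oplus M_m$. Each minor of that matrix is zero or a product of minors of the $M_l$, and these are Schur positive by the connected case.

*Character immanants.* Let $\psi$ be an irreducible character of $S_k$, and put $C'_w=\sum_vP_{v,w}(1)\,v$. By KL inversion,
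$$\sum_v\psi(v)\prod_ix_{i,v(i)}=\sum_w\psi(C'_w)\operatorname{Imm}_w(X).$$
The coefficients $\psi(C'_w)$ are nonnegative [Ha, Lemma 1.1]. So the character immanants of $M$ are Schur positive. ∎
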